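# The maximal number of ordinary triple points on a quintic threefold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a quintic hypersurface of $\mathbf P^4$ with isolated singularities has at most ten ordinary triple points. Kloosterman and Rams constructed quintics with ten, so the bound is sharp, and the value eleven allowed by Varchenko's spectral bound is not attained. Projection from a triple point presents the quintic birationally as a double cover of $\mathbf P^3$. We desingularize the branch surface and show that, if there were eleven triple points, it would have no place in the Enriques classification.

## Introduction

To find the largest number of singular points of a given type on a hypersurface of given degree is a classical problem. On quintic threefolds, ordinary triple points are of particular interest because blowing them up does not change the canonical class. Thus a quintic with no other singularities has a projective Calabi–Yau resolution.

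Varchenko's bound [Va] shows that a quintic threefold with isolated singularities has at most eleven ordinary triple points. Kloosterman and Rams [KR] constructed examples with ten. They also proved that ten is the maximum if all the singularities are ordinary triple points and some hyperplane section is reducible. The existence of a quintic with eleven remained open. Related problems were studied by Endrass, Persson and Stevens [EPS] for surfaces in $\mathbf P^3$, and by Grzelakowski [Gr] for other Calabi–Yau complete intersections. In this article we settle the case of the quintic:

**Theorem.** *Let $X\subset\mathbf P^4$ be a complex quintic hypersurface with isolated singularities. Then $X$ has at most ten ordinary triple points.*

Together with the examples in [KR, Section 7], this gives:

**Corollary.** *The maximal number of ordinary triple points on a quintic threefold with isolated singularities is ten.*

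The theorem makes no assumption on the hyperplane sections of $X$ or on the type of its other singular points. Our proof does not use the bound of [KR]. It does use that the triple points are ordinary, so we pose the following

**Question.** Can a quintic threefold with isolated singularities have eleven points of multiplicity $3$, not all of them ordinary?

We now describe the strategy. Suppose that $X$ has eleven ordinary triple points. Projection from one of them has degree $2$, and it is branched along an octic surface which has quadruple points at the images of the other ten. Let $\widetilde B$ be the desingularization of this octic.

In the simplest situation the octic has isolated singularities. Then $\chi(\mathcal O_{\widetilde B})=-4$ and $K_{\widetilde B}^2=-32$, so $\widetilde B$ is a minimal ruled surface over a curve of genus $5$. This is absurd, for $\widetilde B$ carries ten disjoint divisors of negative self-intersection.

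The difficulty is that $X$ may contain cones, planes for instance, with vertex at the center of projection. They produce a double curve on the octic, which can make $\chi(\mathcal O_{\widetilde B})$ nonnegative. In Sections 2 and 3 we show that this curve is subject to strong local and numerical restrictions. In Section 4 we count divisor classes on $\widetilde B$ and deduce that $p_g\ge 2$ and $q\ge 3$. In Section 5 we see that such a $\widetilde B$ can be neither of general type nor properly elliptic.

Two ideas we use appear in [EPS] for surfaces with triple points: a surface with negative $\chi$ is ruled, which restricts its curves, and the number of exceptional curves is bounded by $h^{1,1}$. Here we apply them to the branch surface of a threefold.

## 1. Background material

**Convention.** We work over $\mathbf C$.

**Notation.**

1) An *ordinary triple point* of a threefold hypersurface is a point of multiplicity $3$ whose projectivized tangent cone is a smooth cubic surface. A *node* is an ordinary double point.

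2) A *normal crossing point* of a surface is analytically $\xi_1\xi_2=0$. A *pinch point* is analytically $\xi_1^2=\xi_2^2\xi_3$.

3) The spectrum of an isolated hypersurface singularity in four variables is normalized to lie in $(0,4)$, so it is symmetric about $2$. The spectrum of $x_1^{a_1}+\dots+x_4^{a_4}$ consists of the numbers $\sum i_j/a_j$ with $1\le i_j<a_j$. Spectral numbers are counted with multiplicity. An ordinary triple point has the spectrum of $x_1^3+\dots+x_4^3$. See [AGV] for these facts.

We will use the following known results.

**Theorem 1.1.** *Let $s\in\mathbf R$.*

1) *([Va]; see also [AGV].) If $X\subset \mathbf P^4$ has degree $d$ and isolated singularities, the total number of spectral numbers of its singular points in $(s,s+1)$ is at most that of $x_1^d+\dots+x_4^d$.*

2) *([St].) If an isolated hypersurface singularity deforms to another one, the first has at least as many spectral numbers in $(s,s+1]$ as the second.*

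**Theorem 1.2.** *Let $T$ be a smooth, irreducible projective surface.*

1) *([BHPV].) If $\chi(\mathcal O_T)<0$, then $T$ is birationally ruled over a curve of genus $1-\chi(\mathcal O_T)\ge2$. In particular $p_g(T)=0$ and $T$ contains no curve of geometric genus $1$.*

2) *([BHPV].) If $T$ has Kodaira dimension $1$, it has an elliptic fibration over a curve of some genus $b$. We have $q(T)\le b+1$, and $q(T)=b$ if $\chi(\mathcal O_T)>0$.*

3) *([Xi].) If $T$ is of general type and its canonical system is composed with a pencil, then $q(T)\le2$.*

The spectrum leaves little room for further singularities:

**Lemma 1.3.** *Let $X$ be a quintic threefold with isolated singularities and at least eleven ordinary triple points. Then $X$ has exactly eleven, and it has at most one other singular point, which is a node.*

*Proof.* We count spectral numbers in $I=(\frac75,\frac{12}5)$. The Fermat quintic singularity has $31+40+44+40=155$ and an ordinary triple point has $4+6+4=14$. Since $11\cdot14=154$, by Theorem 1.1, 1) it suffices to show that a node has one spectral number in $I$ and every other isolated singularity has at least two.

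The spectrum of $A_k$ consists of the numbers $\frac32+\frac j{k+1}$ with $1\le j\le k$. This settles the singularities of corank at most $1$.

A singularity of corank at least $2$ deforms to $D_4$, whose spectrum is $\frac53,2,2,\frac73$. By Theorem 1.1, 2), it has at least four spectral numbers in $(\frac75,\frac{12}5]$. By symmetry, $\frac{12}5$ has the same multiplicity as $\frac85\in I$. Hence at least two spectral numbers lie in $I$. $\square$

*From now on we assume that $X$ is as in Lemma 1.3, and we seek a contradiction.* We call the triple points $P_0,\dots,P_{10}$. We call the node $N$, if it exists.

## 2. The branch surface

Choose coordinates $(x:y_0:\dots:y_3)$ with $P_0=(1:0:0:0:0)$. The equation of $X$ is
$$F=x^2f_3+xf_4+f_5,$$
where $f_j$ is a form of degree $j$ in $y_0,\dots,y_3$. The cubic surface $S=\{f_3=0\}\subset\mathbf P^3$ is smooth. We set
$$\Delta=f_4^2-4f_3f_5 .$$

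Let $p_1,\dots,p_{10}$ and $p_N$ be the projections of $P_1,\dots,P_{10}$ and $N$ from $P_0$. These points are distinct. Otherwise some line would contain two triple points and a third singular point. The partial derivatives of $F$, which are quartics, would have five zeros on it, so the line would be singular on $X$.

**Definition 2.1.** Let $Y\to\mathbf P^3$ be the blowing-up of $p_1,\dots,p_{10}$. Let $G_1,\dots,G_{10}$ be the exceptional planes and let $G=\sum G_i$. We denote by $H$ the class of a plane and all its pullbacks, and we set
$$L=-K_Y=4H-2G.$$
Let $B$ and $\widetilde S$ be the strict transforms of $\{\Delta=0\}$ and $S$. We regard $p_N$ as a point of $Y\setminus G$.

We now attach to each chart of $Y$ a quadratic polynomial $\alpha u^2+\beta u+\gamma$.

Away from $G$, let $\alpha,\beta,\gamma$ be the dehomogenizations of $f_3,f_4,f_5$. Then the polynomial is an affine equation of $X$.

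Near $G_i$, take affine coordinates $(w,z)=(w,z_1,z_2,z_3)$ centered at $P_i$, where $w$ is a translate of $x$ and $z$ are affine coordinates on $\mathbf P^3$. Write
$$F=a(z)w^2+b(z)w+c(z).$$
Then $a=f_3$ and $b^2-4ac=\Delta$. The orders of $a,b,c$ at the origin are at least $1,2,3$, and we call $a_1,b_2,c_3$ their terms of these degrees. In particular $p_i\in S$. The smooth cubic surface associated with $P_i$ is
$$T_i=\{a_1w^2+b_2w+c_3=0\}.$$
On a standard chart of the blowing-up, with $G_i=\{t=0\}$, we set
$$\alpha=a/t,\qquad \beta=b/t^2,\qquad \gamma=c/t^3 .$$
The restriction of $\alpha u^2+\beta u+\gamma$ to $t=0$ is an affine equation of $T_i$.

Since $T_i$ is smooth, $b_2^2-4a_1c_3\ne0$; otherwise the equation of $T_i$ would be $a_1$ times a square. Therefore $B\in|2L|$, and $B\cap G_i$ is a plane quartic. In every chart, $B$ and $\widetilde S$ have local equations
$$\delta=\beta^2-4\alpha\gamma\qquad\text{and}\qquad\alpha$$
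respectively. The surface $\widetilde S$ is smooth, so $d\alpha\neq0$ at all its points.

The ideals $(\alpha,\beta,\gamma)$ agree on overlaps and define a subscheme $\Lambda\subset\widetilde S$. Since $\delta\in(\alpha,\beta,\gamma)^2$, the surface $B$ is singular at every point of $\Lambda$.

The smoothness of the $T_i$, and of $X$ away from $N$ and the $P_i$, gives the following property.

> **(2.1.1)** Let $y\in Y$, $y\ne p_N$. If $\alpha u^2+\beta u+\gamma$ and $2\alpha u+\beta$ both vanish at $(u_0,y)$, then $u_0^2\,d\alpha+u_0\,d\beta+d\gamma\neq0$ at $y$.

**Proposition 2.2.** *The singular points of $B$ are Du Val points or normal crossing points. The latter form a smooth projective curve $Z\subset\widetilde S$, possibly empty or disconnected. The scheme $\Lambda$ coincides with $Z$ in a neighborhood of $Z$, and no component of $Z$ is contained in $G$.*

*Proof.* Let $y\in B$. We distinguish three cases.

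*Case 1: $y\ne p_N$ and $y\notin\Lambda$.* If $\alpha(y)\ne0$, put $u_0=-\beta(y)/2\alpha(y)$. At $y$ we have
$$d\delta=-4\alpha\,(u_0^2\,d\alpha+u_0\,d\beta+d\gamma),$$
which is not zero by (2.1.1). If $\alpha(y)=0$, then $\beta(y)=0$ and $\gamma(y)\neq0$, so $d\delta=-4\gamma\,d\alpha\ne0$. Thus $B$ is smooth at $y$.

*Case 2: $y\ne p_N$ and $y\in\Lambda$.* Now (2.1.1) applies to every $u_0\in\mathbf C$. Hence $d\alpha,d\beta,d\gamma$ span a space of dimension at least $2$; otherwise $u^2d\alpha+u\,d\beta+d\gamma$ would be a monic quadratic polynomial times $d\alpha$, and would have a root.

The quadratic part of $\delta$ at $y$ is $(d\beta)^2-4\,d\alpha\,d\gamma$. If the span has dimension $3$, this form has rank $3$. If the span has dimension $2$, there is a single relation
$$k_1d\alpha+k_2d\beta+k_3d\gamma=0,$$
and the form has rank $2$ unless $k_2^2=k_1k_3$. In that event $(k_1,k_2,k_3)$ is proportional to $(u_0^2,u_0,1)$ or to $(1,0,0)$, and both are impossible.

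So the rank is at least $2$. By the splitting lemma, $B$ is analytically $\xi_1\xi_2=h(\xi_3)$. This is a point of type $A_k$ if $h\ne0$, and a normal crossing point if $h=0$.

*Case 3: $y=p_N$.* Translate $u$ so that $N$ has $u=0$; this changes neither $\delta$ nor $\Lambda$. Then $\beta$, $\gamma$ and $d\gamma$ vanish at $y$. If $\alpha(y)\ne0$, completing the square shows that $B$ has a node at $y$.

Suppose that $\alpha(y)=0$. The quadratic part of $F$ at $N$ is $u\,d\beta+\gamma_2$, where $\gamma_2$ is the quadratic part of $\gamma$. It is nondegenerate, so $d\beta\neq0$ and $\gamma_2$ is nondegenerate on $\ker d\beta$. Moreover $d\alpha$ and $d\beta$ are independent. Indeed, if $d\beta=-\lambda\,d\alpha$, then $\lambda\ne 0$ and $(\lambda,y)$ would be a second singular point of $X$ over $p_N$.

By the splitting lemma, $\delta$ is equivalent to $\xi_1^2+h(\xi_2,\xi_3)$, where $h$ has order $3$ and its cubic part is the restriction of $-4\,d\alpha\cdot\gamma_2$ to $\ker d\beta$. This binary cubic is nonzero and is not a cube. Hence $y$ is a point of type $D_k$ or a pinch point.

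In all cases, the one-dimensional part $Z$ of the singular locus of $B$ is a smooth curve. Its preimage in the normalization of $B$ is a double cover of $Z$, branched exactly at the pinch points. By Hurwitz's formula their number is even. There is at most one, so there is none.

Thus every point of $Z$ falls under Case 2. There $\Lambda$ contains $Z$ and is contained in a smooth curve, so it coincides with $Z$. Finally, a component of $Z$ inside $G_i$ would be the line $\{a_1=0\}$, and $b_2$ and $c_3$ would vanish on it. Then $T_i$ would contain a plane. $\square$

**Proposition 2.3.** *The form $f_3$ does not divide $f_4$. The surface $B$ is irreducible, and $H\cdot Z\le12$.*

*Proof.* Suppose that $f_3$ divides $f_4$. After adding a linear form to $x$, we have $F=x^2f_3+f_5$. For $i\ge1$, the derivative $2xf_3$ has order at least $2$ at $P_i$, while $f_3$ has order $1$. Hence $x=0$ at $P_i$. The equation of $T_i$ is then $a_1w^2+c_3$, so the plane cubic $\{c_3=0\}$ is smooth.

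A singular point of the quintic surface $\Sigma=\{f_5=0\}$ gives a singular point of $X$ on $\{x=0\}$. So $\Sigma$ is normal, and it has ten ordinary triple points. Each of them lowers $\chi$ by $1$, so a resolution of $\Sigma$ has $\chi\le5-10$. This resolution contains elliptic curves, which contradicts Theorem 1.2, 1).

Therefore $f_3$ does not divide $f_4$. The image of $Z$ in $\mathbf P^3$ lies in the curve $\{f_3=f_4=0\}$, so $H\cdot Z\le12$.

By Proposition 2.2, $\Delta$ has no multiple factors. Suppose that $\Delta=\Delta'\Delta''$ with $1\le\deg\Delta'\le\deg\Delta''$. Again by Proposition 2.2, the complete intersection $\{\Delta'=\Delta''=0\}$ is generically reduced and lies on $S$. Hence the ideal $(\Delta',\Delta'')$ is radical and contains $f_3$. Since $\deg\Delta''\ge4$, the form $\Delta'$ divides the irreducible form $f_3$. Then $f_3$ divides $\Delta$, and so it divides $f_4$, a contradiction. $\square$

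## 3. The double curve

We set
$$e=H\cdot Z,\qquad m_i=G_i\cdot Z,\qquad r=\chi(\mathcal O_Z)=\sum_{C}\bigl(1-g(C)\bigr),$$
where $C$ runs over the components of $Z$. Each component has positive degree $H\cdot C$, and $Z$ has at least $r$ rational components. In particular $r\le e$. A component of degree $1$ will be called a *line*.

**Proposition 3.1.**

1) *For each component $C$ of $Z$,*
$$L\cdot C=2g(C)-2\qquad\text{and}\qquad\deg N_{C/Y}=4g(C)-4 .$$

2) *We have $\sum m_i=2e+r$, and $Z^2=-e-3r$ on $\widetilde S$.*

3) *We have $\sum m_i^2\le\frac13e^2+e+3r$.*

*Proof.* Along $C$, the equation of $B$ defines a quadratic form on $N_{C/Y}$ with values in $\mathcal O_C(2L)$. It is everywhere nondegenerate by Proposition 2.2. Taking its discriminant, we get $\deg N_{C/Y}=2L\cdot C$. On the other hand, adjunction gives $\deg N_{C/Y}=2g(C)-2+L\cdot C$. This proves 1).

Adding over the components, we get $4e-2\sum m_i=-2r$. The canonical class of $\widetilde S$ is the restriction of $-H+G$, so $K_{\widetilde S}\cdot Z=e+r$. Adjunction on $\widetilde S$ now gives 2).

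The image of $Z$ in $S$ has degree $e$ and self-intersection $Z^2+\sum m_i^2$. By the Hodge index theorem this number is at most $e^2/3$, which proves 3). $\square$

**Proposition 3.2.** *We have $r\le6$. Moreover:*

1) *if $r\ge4$, every component of $Z$ has genus at most $1$;*

2) *if $r=5$, then $Z$ contains at least three lines;*

3) *if $r=6$, then $Z$ contains at least five lines.*

*Proof.* Since $(m_i-2)(m_i-3)\ge0$, we have $\sum m_i^2\ge5\sum m_i-60$. Combined with Proposition 3.1, this gives
$$2r\le 60-9e+\tfrac13e^2 . \tag{3.2.1}$$
Recall that $r\le e\le12$. The right-hand side of (3.2.1) is decreasing for $e\le12$. Its values at $e=7,8,9$ are $\frac{40}3,\frac{28}3,6$. Therefore $r\le6$; if $r\ge5$, then $e\le7$; and if $r\ge4$, then $e\le8$.

Suppose that $r\ge4$ and some component has genus at least $2$. That component has degree at least $4$, and $Z$ has at least five rational components. Then $e\ge9$, which is impossible. This proves 1).

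If $r\ge5$, then $Z$ has at least $r$ components and total degree at most $7$. At least $2r-7$ of them are lines. This proves 2) and 3). $\square$

The double curve forces $B$ to have isolated singular points as well:

**Proposition 3.3.** *The sum of the Milnor numbers of the Du Val points of $B$ is at least $2r$.*

*Proof.* Let $\varepsilon_i=G_i\cap\widetilde S$ and $\varepsilon=\sum\varepsilon_i$. Choose linear forms $\lambda_i(y)$ such that $x=\lambda_i(y)$ at $P_i$. Let
$$\mathcal V\subset\mathcal O_{\widetilde S}(4H)\oplus\mathcal O_{\widetilde S}(5H)$$
be the sheaf of pairs $(s_4,s_5)$ such that, along each $\varepsilon_i$, the section $s_4$ vanishes to order at least $2$ and $s_5+\lambda_is_4$ vanishes to order at least $3$. It is a vector bundle of rank $2$, and it fits in an exact sequence
$$0\to\mathcal O_{\widetilde S}(5H-3\varepsilon)\to\mathcal V\to\mathcal O_{\widetilde S}(4H-2\varepsilon)\to0 .$$
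On $\widetilde S$ we have $H^2=3$ and $\varepsilon^2=-10$. Thus $c_1(\mathcal V)=9H-5\varepsilon$ and $c_2(\mathcal V)=60-60=0$.

The pair $(f_4,f_5)$ is a section of $\mathcal V$ whose zero scheme is locally given by $\beta=\gamma=0$, that is, it is $\Lambda$. By Proposition 2.2, it induces a section of $\mathcal V(-Z)$ whose zero scheme is the finite scheme $\Lambda\setminus Z$. By Proposition 3.1, the length of this scheme is
$$c_2(\mathcal V(-Z))=-9e+5(2e+r)+(-e-3r)=2r .$$
Its points are Du Val points of $B$. Since $\delta\in(\alpha,\beta,\gamma)^2$, the Jacobian ideal of $\delta$ is contained in $(\alpha,\beta,\gamma)$. So at each of these points the Milnor number is at least the length of $\Lambda$. $\square$

## 4. The desingularized branch surface

Let $Y'\to Y$ be the blowing-up of $Z$, and let $B'$ be the strict transform of $B$. By Proposition 2.2, $B'$ is the normalization of $B$ and has only Du Val singularities. Let $\widetilde B$ be its minimal resolution. We have the diagram
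$$\begin{matrix}\widetilde B&\longrightarrow&B'&\longrightarrow&B&\longrightarrow&\{\Delta=0\}\\ &&\cap&&\cap&&\cap\\ &&Y'&\longrightarrow&Y&\longrightarrow&\mathbf P^3 .\end{matrix}$$
The surface $\widetilde B$ is irreducible by Proposition 2.3. Since $B\in|-2K_Y|$ has multiplicity $2$ along $Z$, we have $B'\in|-2K_{Y'}|$.

Let $\Gamma_i$ be the pullback of $G_i$ to $\widetilde B$. Let $Z'\subset\widetilde B$ be the preimage of $Z$, which is an étale double cover of $Z$. We write $p_g$ and $q$ for the geometric genus and the irregularity of $\widetilde B$.

The two branches of $B$ along $Z$ give the following splitting.

> **(4.0.1)** The pullback of $N_{Z/Y}$ to $Z'$ is the direct sum of $N_{Z'/\widetilde B}$ and its image under the covering involution.

**Proposition 4.1.** *We have $K_{\widetilde B}=4H-2\sum\Gamma_i-Z'$, and*
$$\chi(\mathcal O_{\widetilde B})=r-4,\qquad K_{\widetilde B}^2=4r-32,\qquad h^{1,1}(\widetilde B)=6r-8+2q .$$

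*Proof.* The formula for $K_{\widetilde B}$ follows from adjunction on $Y'$.

Since $K_Y+B=L$, Serre duality gives
$$\chi(\mathcal O_B)=1+\chi(\mathcal O_Y(L))=1+35-4\cdot10=-4 .$$
If $\nu\colon B'\to B$ is the normalization, then $\nu_*\mathcal O_{B'}/\mathcal O_B\cong\nu_*\mathcal O_{Z'}/\mathcal O_Z$. This sheaf has Euler characteristic $2r-r=r$. Du Val singularities are rational, so $\chi(\mathcal O_{\widetilde B})=r-4$.

On $\widetilde B$ we have $H^2=8$, $H\cdot\Gamma_i=0$, $\Gamma_i^2=-4$, and $\Gamma_i\cdot\Gamma_j=0$ for $i\ne j$. Hence $L^2=128-160=-32$. By Proposition 3.1 and (4.0.1),
$$L\cdot Z'=2L\cdot Z=-4r,\qquad Z'^2=\deg N_{Z/Y}=-4r .$$
Thus $K_{\widetilde B}^2=-32+8r-4r$. Finally, Noether's formula gives $h^{1,1}=10\chi-K^2+2q$. $\square$

**Proposition 4.2.** *Let $\ell$ be the number of lines in $Z$. Then*
$$2q\ \ge\ 19-3r+\frac{9\ell}{\ell+8}.$$

*Proof.* We exhibit four mutually orthogonal subspaces of $\mathrm{NS}(\widetilde B)\otimes\mathbf Q$.

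a) The classes $H,\Gamma_1,\dots,\Gamma_{10}$ span a nondegenerate subspace of dimension $11$.

b) The curves contracted by $\widetilde B\to B'$ span a negative definite subspace. Its dimension is the sum of the Milnor numbers of the Du Val points, which is at least $2r$ by Proposition 3.3. These curves are orthogonal to the classes in a), which are pulled back from $B'$, and they are disjoint from $Z'$.

c) Let $C$ be a rational component of $Z$. Its preimage consists of two disjoint copies $C^+,C^-$ of $C$. By (4.0.1) and Proposition 3.1,
$$(C^+)^2+(C^-)^2=-4.$$
The classes $C^+-C^-$ therefore have square $-4$. They are orthogonal to each other and to the classes in a) and b). They span a negative definite subspace of dimension at least $r$.

d) Let $C$ be a line in $Z$. By Proposition 3.1, $L\cdot C=-2$, so the image of $C$ in $\mathbf P^3$ contains exactly three points $p_i,p_j,p_k$. Hence
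$$N_{C/Y}\cong\mathcal O_{\mathbf P^1}(1)^{\oplus2}\otimes\mathcal O_{\mathbf P^1}(-3)=\mathcal O_{\mathbf P^1}(-2)^{\oplus2},$$
and (4.0.1) gives $(C^+)^2=(C^-)^2=-2$. It follows that the class
$$\sigma_C=C^++C^--\tfrac14H+\tfrac12(\Gamma_i+\Gamma_j+\Gamma_k)$$
is orthogonal to all the classes in a), b) and c).

A direct computation gives $\sigma_C^2=-\frac32$. For distinct lines $C,C'$, the product $\sigma_C\cdot\sigma_{C'}$ is $\frac12$ if their images share one of the points $p_i$, and $-\frac12$ otherwise. If $\ell>0$, let $M$ be the Gram matrix of the $\sigma_C$. The Cauchy–Schwarz inequality applied to its nonzero eigenvalues gives
$$\operatorname{rank}M\ \ge\ \frac{(\operatorname{tr}M)^2}{\operatorname{tr}(M^2)}=\frac{9\ell^2}{9\ell+\ell(\ell-1)}=\frac{9\ell}{\ell+8}.$$

Adding the four contributions and using Proposition 4.1, we obtain
$$6r-8+2q=h^{1,1}(\widetilde B)\ \ge\ 11+2r+r+\frac{9\ell}{\ell+8}. \qquad\square$$

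**Corollary 4.3.** *We have $p_g\ge2$ and $4\le r\le6$. If $r=4$ or $r=5$, then $q\ge4$. If $r=6$, then $q\ge3$.*

*Proof.* By Proposition 4.1, $p_g=r-5+q$. Propositions 4.2 and 3.2 then give $2p_g\ge9-r\ge3$, so $p_g\ge2$. By Theorem 1.2, 1), $\chi(\mathcal O_{\widetilde B})\ge0$, that is, $r\ge4$.

We now apply Proposition 4.2, with the bounds on $\ell$ from Proposition 3.2.

- If $r=4$, then $2q\ge7$.
- If $r=5$, then $\ell\ge3$ and $2q\ge4+\frac{27}{11}>6$.
- If $r=6$, then $\ell\ge5$ and $2q\ge1+\frac{45}{13}>4$. $\square$

## 5. Proof of the theorem

Since $p_g\ge2$, the surface $\widetilde B$ has Kodaira dimension $2$ or $1$. We rule out each case in turn.

**Proposition 5.1.** *The surface $\widetilde B$ is not of general type.*

*Proof.* Suppose that it is. Since $q\ge3$, Theorem 1.2, 3) implies that its canonical map is generically finite.

We have $\omega_{B'}=\mathcal O_{B'}(-K_{Y'})$, and $H^1(\omega_{Y'})=0$ because $Y'$ is rational. Hence the restriction map
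$$H^0(Y',-K_{Y'})\longrightarrow H^0(B',\omega_{B'})$$
is surjective. It follows that the rational map $\psi$ defined by $|B'|=|-2K_{Y'}|$ sends $B'$ onto a surface. This surface lies in a hyperplane, because $B'$ belongs to the linear system, whereas $\psi(Y')$ does not. So $\psi(Y')$ has dimension $3$. Also, $|B'|$ has no fixed part, since $B'$ is irreducible and moves.

Let $B''$ be a general member of $|B'|$. It is irreducible and has only Du Val singularities, since these properties hold for $B'$ and persist under small deformations. Since $H^1(\mathcal O_{Y'})=H^2(\mathcal O_{Y'})=0$, we have
$$h^1(\mathcal O_{B''})=h^2(\mathcal O_{Y'}(-B'))=h^1(\mathcal O_{B'})=q .$$
So every smooth model of $B''$ has irregularity $q$.

Let $Y''\to Y'$ resolve the indeterminacy of $\psi$. The strict transform $D$ of $B''$ is a general member of a base-point-free, big linear system on the smooth rational threefold $Y''$. Hence $D$ is smooth, and $H^2(\mathcal O_{Y''}(-D))=0$ by the Kawamata–Viehweg vanishing theorem. Therefore $H^1(\mathcal O_D)=0$, and $q=0$. This contradicts Corollary 4.3. $\square$

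**Proposition 5.2.** *The surface $\widetilde B$ does not have Kodaira dimension $1$.*

*Proof.* Suppose that it does. Let $E$ be a general fiber of its elliptic fibration, and let $b$ be the genus of the base. We use Theorem 1.2, 2) and Corollary 4.3. If $r=4$, then $b\ge q-1\ge3$. If $r=5$ or $r=6$, then $\chi(\mathcal O_{\widetilde B})>0$ and $b=q\ge3$. In either case, every curve of geometric genus at most $2$ is contained in a fiber.

By Proposition 3.2, 1), the components of $Z'$ have genus at most $1$. So $Z'\cdot E=0$.

If the plane quartic $B\cap G_i$ is singular, all the components of $\Gamma_i$ have geometric genus at most $2$, and $\Gamma_i\cdot E=0$. If it is smooth, then $B$ is smooth along it, so $m_i=0$ and $\Gamma_i$ is a smooth curve of genus $3$. In that case Hurwitz's formula gives $\Gamma_i\cdot E\le1$.

The curve $E$ maps birationally onto a curve in $\mathbf P^3$, so $H\cdot E\ge3$. From $K_{\widetilde B}\cdot E=0$ and Proposition 4.1 we get
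$$\sum\Gamma_i\cdot E=2H\cdot E\ge6 .$$
Thus at least six of the quartics are smooth, and at most four of the numbers $m_i$ are nonzero. By the Cauchy–Schwarz inequality and Proposition 3.1,
$$e^2+er\ <\ \tfrac14(2e+r)^2\ \le\ \sum m_i^2\ \le\ \tfrac13e^2+e+3r .$$
This is impossible, because $e\ge r\ge4$ implies $\frac23e^2>e$ and $er>3r$. $\square$

*Proof of the Theorem.* Suppose that $X$ has at least eleven ordinary triple points. By Lemma 1.3, the construction of Sections 2–4 applies. It produces a surface $\widetilde B$ with $p_g\ge2$ by Corollary 4.3. Such a surface has Kodaira dimension $1$ or $2$, which contradicts Propositions 5.1 and 5.2. $\square$
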